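\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\medskip}
\newcommand{\num}[1]{\medskip\noindent #1}
\begin{document}

\title{Closed sets up to absolute continuity: On a classification problem strictly between countable structures and the complete orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{\S0. Preface}

Classification problems are compared by Borel reducibility. We write $E\leq_B F$ when there is a Borel map $f$ with $xEy\Leftrightarrow f(x)Ff(y)$, and $E<_BF$ when in addition $F\not\leq_BE$. Among the problems coming from Polish group actions, two degrees keep reappearing. One is $E_{S_\infty}$, isomorphism of countable graphs. The other is the complete orbit equivalence relation $E_{G_\infty}$, to which every Borel action of a Polish group reduces. This is the degree of isometry of Polish metric spaces \cite{GK}, of isomorphism of separable C$^*$-algebras \cite{Sab}, and of homeomorphism of compact metric spaces \cite{Zie}.

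Once a problem is known to lie strictly above $E_{S_\infty}$, it is hard to show that it stops short of $E_{G_\infty}$. It is already complete analytic as a set of pairs, and it already fails to be classifiable by countable structures, so the usual arguments from descriptive complexity and turbulence do not separate the two. This paper gives such a separation for a classical problem on the unit interval.

Let $G$ be the group of increasing homeomorphisms $g$ of $I=[0,1]$ for which $g$ and $g^{-1}$ are absolutely continuous. Let $E^H_{AC}$ be the orbit equivalence relation of $G$ on the closed subsets of $I$, and let $E^C_{AC}$ be conjugacy in $G$. Closed sets taken up to $G$ are the invariants by which Kadison and Singer \cite{KS} describe hyperreducible maximal triangular operator algebras. The complexity of the two relations was recently examined in \cite{HV}.

\num{0.1. Theorem (Hevessy--Vejnar).} $E_{S_\infty}<_BE^H_{AC}$ and $E_{S_\infty}<_BE^C_{AC}$.

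\medskip
They also show that the corresponding relation on closed subsets of the Hilbert cube is complete. For the interval they leave completeness open. In \cite[\S5]{HV} they put $E^H_{AC}$ forward as a candidate for an intermediate degree, and note the lack of methods for proving this. We show that the candidate works.

\num{0.2. Theorem.} $E_{S_\infty}<_BE^H_{AC}<_BE_{G_\infty}$, and likewise for $E^C_{AC}$.

\medskip
The obstruction is a simple one, a Borel equivalence relation induced by an abelian group. Let $\T=\R/\mathbb Z$, and let $H$ be the group of sequences in $\T^\N$ that converge to $0$.

\num{0.3. Theorem.} Let $p\geq 1$, and let $f$ be a Baire measurable map from $\T^\N$ to the $p$-tuples of closed subsets of $I$. Suppose that $f(x)$ and $f(y)$ lie in the same $G$-orbit whenever $x-y\in H$. Then $f$ maps a comeager set into a single $G$-orbit.

\medskip
In particular the coset relation $\R^\N/c_0$ reduces to neither $E^H_{AC}$ nor $E^C_{AC}$. It does reduce to the relations $E^H_{\rm Diff}$ and $E^C_{\rm Diff}$ obtained by replacing $G$ with the increasing $C^1$ diffeomorphisms \cite{HV}, and this lets us compare the two kinds of regularity.

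\num{0.4. Corollary.} Each of $E^H_{AC},E^C_{AC}$ is $\leq_B$-incomparable with each of $E^H_{\rm Diff},E^C_{\rm Diff}$.

\medskip
Since 0.3 asks only for Baire measurability, the gap persists under much more liberal notions of reduction.

\num{0.5. Corollary ($AD^{L(\R)}$).} In $L(\R)$ there is no injection from $\R^\N/c_0$ into the set of $G$-orbits of closed subsets of $I$.

\medskip
The proof measures an isomorphism $g$ between closed sets by its Hellinger affinity $\int\sqrt{g'}$. A pointwise limit of isomorphisms may have jumps and flat stretches. The one-dimensional fact behind 0.3 is that such a limit never has greater affinity than true isomorphisms can approach. By strict concavity of the square root, the nearly optimal isomorphisms then fall into finitely many classes, and within a class they distort Lebesgue measure in almost the same places. The Hales--Jewett theorem supplies a long zigzag of isomorphisms from one class, and along it the distortion does not accumulate.

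The analytic background is in \S1. The fact about limits is proved in \S2, which uses no descriptive set theory. In \S3 it is transferred to a generic coset in $\T^\N$. Theorem 0.3 is proved in \S4, and the remaining statements are deduced in \S5. For Baire category and the Effros Borel structure we refer to \cite{Kec}.

\sect{\S1. On the absolutely continuous group}

Lebesgue measure is $\lambda$, and $|J|$ is the length of an interval $J$. We use Helly's theorem freely: a uniformly bounded sequence of nondecreasing functions has a pointwise convergent subsequence.

\num{1.1. Definition.} An increasing bijection between intervals is {\it nonsingular} if both it and its inverse carry null sets to null sets. By the Banach--Zarecki theorem, $G$ consists of the nonsingular increasing bijections of $I$.

\num{1.2. Theorem (Solecki).} The metric $\int|g'-h'|\,d\lambda$ induces a Polish group topology on $G$. (See \cite{Sol}.)

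\medskip
This metric dominates the uniform one. So $G$ acts continuously on the compact space $K(I)$ of closed subsets of $I$, and diagonally on $K(I)^p$.

\num{1.3. Definition.} For a nondecreasing function $\varphi$ on a compact interval $J$, its {\it affinity} is
\[A(\varphi)=\int_J\sqrt{\varphi'}\,d\lambda .\]
If $\varphi$ takes values in an interval $J'$, then $A(\varphi)\leq\sqrt{|J||J'|}$ by Cauchy--Schwarz. For $g\in G$ put
\[\|g\|=\|\sqrt{g'}-1\|_2=(2-2A(g))^{1/2}.\]

The operators $\xi\mapsto(\xi\circ g)\sqrt{g'}$ are unitary on $L^2(I)$, and $\|g\|$ is the distance through which such an operator moves the constant $1$. Hence $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$, and so $A(g^{-1})=A(g)$. Factoring $g'-1$ gives
\begin{equation}\label{eq:norm}
\|g\|^2\leq\int|g'-1|\,d\lambda\leq2\|g\| .
\end{equation}
Thus the balls of $\|\cdot\|$ form a neighbourhood basis at the identity, and $|g(t)-t|\leq2\|g\|$ for all $t$.

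\num{1.4. Definition.} For $g\in G$ let $\alpha_g$ be the measure with density $\min(1,g')$. Writing $\|\cdot\|_1$ for the total variation norm, define a pseudometric on $G$ by
\[\Delta(g,h)=\max\big(\|\alpha_g-\alpha_h\|_1,\ \|\alpha_{g^{-1}}-\alpha_{h^{-1}}\|_1\big).\]

A change of variables gives $g_*\alpha_g=\alpha_{g^{-1}}$. Also $\alpha_g(I)=1-\frac12\int|g'-1|\,d\lambda\geq1-\|g\|$.

\num{1.5. Lemma.} Let $h_0,k_0,\dots,h_{N-1},k_{N-1}\in G$ have pairwise $\Delta$-distance at most $\theta$, and let
\[T=(k_{N-1}h_{N-1}^{-1})\cdots(k_1h_1^{-1})(k_0h_0^{-1}).\]
Then $\|T\|^2\leq4N\theta+2\|h_0\|$.

\medskip
Proof. Put $\alpha=\alpha_{h_0}$ and $\beta=\alpha_{h_0^{-1}}$. For each $g$ among the $2N$ maps,
\[\|(g^{-1})_*\beta-\alpha\|_1=\|g_*\alpha-\beta\|_1\leq\|\alpha-\alpha_g\|_1+\|\alpha_{g^{-1}}-\beta\|_1\leq2\theta .\]
So $\|T_*\beta-\beta\|_1\leq4N\theta$. Since $\lambda-\beta$ is a positive measure of mass at most $\|h_0\|$, we get $\|T_*\lambda-\lambda\|_1\leq4N\theta+2\|h_0\|$. The density of $T_*\lambda$ is $(T^{-1})'$, so (\ref{eq:norm}) finishes the proof. $\Box$

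\medskip
The point of 1.5 is that $\|h_0\|$ is not multiplied by $N$. The next lemma provides maps that are close in $\Delta$. It is a quantitative case of the principle that weak convergence becomes strong when a strictly convex integral converges along with it; compare \cite{Vis}.

\num{1.6. Lemma.} Let $h_n\in G$ converge pointwise to $\varphi$. Then:

(i) $\limsup_nA(h_n)\leq A(\varphi)$;

(ii) if $0<\eta\leq1$ and $A(h_n)\geq A(\varphi)-\eta$ for all $n$, then
\[\limsup_{m,n\to\infty}\|\alpha_{h_m}-\alpha_{h_n}\|_1\leq12\sqrt\eta .\]

Proof. The measures $h_n'\lambda$ converge weakly to a probability measure $\nu$ on $I$ whose absolutely continuous part has density $\varphi'$. For each $\eta>0$ there is a continuous $\sigma:I\to(0,\infty)$ with
\begin{equation}\label{eq:dual}
\int\sigma\,d\lambda+\int\sigma^{-1}d\nu\leq2A(\varphi)+\eta .
\end{equation}
To see this, take $L>\max(1,2/\eta)$. Let $\sigma_0$ equal $L$ on a null Borel set carrying the singular part of $\nu$, and elsewhere let it be $\sqrt{\varphi'}$ truncated to $[1/L,L]$. For $\sigma_0$, each of the two integrals is at most $A(\varphi)+1/L$. Now approximate $\sigma_0$ in $L^1(\lambda+\nu)$ by continuous functions with values in $[1/L,L]$.

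For such $\sigma$,
\[0\leq\int\frac{(\sqrt{h_n'}-\sigma)^2}{\sigma}\,d\lambda=\int\sigma\,d\lambda+\int\frac{h_n'}{\sigma}\,d\lambda-2A(h_n),\]
and $\int h_n'\sigma^{-1}d\lambda\to\int\sigma^{-1}d\nu$. As $\eta$ is arbitrary, (i) follows.

In (ii), use (\ref{eq:dual}) with the given $\eta$. The last display has upper limit at most $3\eta$, and $\int\sigma\,d\lambda\leq3$. By Cauchy--Schwarz, $\limsup_n\int|\sqrt{h_n'}-\sigma|\,d\lambda\leq3\sqrt\eta$. It remains to note that $s\mapsto\min(1,s^2)$ is $2$-Lipschitz. $\Box$

\num{1.7. Theorem (Hales--Jewett).} For every finite alphabet $\mathcal L$ and every $r$ there is a $d$ with the following property. Whenever $\mathcal L^d$ is coloured with $r$ colours, there are a non-empty $S\subseteq\{1,\dots,d\}$ and a choice of letters at the positions outside $S$ such that the words obtained by writing one and the same letter at all positions of $S$ have a common colour. (See \cite{HJ}.)

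\sect{\S2. Limits of isomorphisms}

Fix $p\geq1$ for the rest of the paper.

\num{2.1. Definition.} A {\it configuration} is a tuple $P=(F_1,\dots,F_p)\in K(I)^p$. Put $P(t)=\{i:t\in F_i\}$. For intervals $J,J'\subseteq I$, an {\it isomorphism} $(J,P)\to(J',Q)$ is a nonsingular increasing bijection $g:J\to J'$ with $Q(g(t))=P(t)$ for all $t\in J$. We write $\Iso(P,Q)$ for the isomorphisms with $J=J'=I$; these are the $g\in G$ with $g\cdot P=Q$.

\medskip
Isomorphisms on adjacent compact intervals can be glued if they agree at the common endpoint. We need a Lipschitz form of the back-and-forth argument of Cantor and Skolem.

\num{2.2. Lemma.} Let $C\subseteq(0,b)$ be countable and be partitioned into classes, each dense in $(0,b)$. If $c,c'$ are in the same class, then some increasing bi-Lipschitz bijection $\psi$ of $[0,b]$ maps each class onto itself and has $\psi(c)=c'$.

\medskip
Proof. Choose $L$ so that the piecewise linear map through $(0,0)$, $(c,c')$, $(b,b)$ has its slopes in the open interval $(1/L,L)$. Suppose a finite partial map preserves classes and its interpolation has slopes in $(1/L,L)$. We can add any further point of $C$ to its domain and keep both properties, by taking as its image a point of the same class close enough to the interpolated value. The same holds for the range. Exhaust $C$ on both sides and extend by continuity. $\Box$

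\medskip
The next lemma lets us cut a convergent sequence of isomorphisms at a common point. Either the maps cross one another and can be spliced, or their quotients behave like very short translations and make the configuration locally flexible. The second case adapts the familiar analysis of minimal sets for actions on the line, as in \cite{Nav}.

\num{2.3. Lemma.} Let $J,J'$ be compact intervals, and let isomorphisms $g_n:(J,P)\to(J',Q)$ converge pointwise to $\varphi$. Let $V\subseteq J$ be an open interval with $\int_V\varphi'\,d\lambda>0$. Then there are a point $a\in V$ and, for infinitely many $n$, isomorphisms $\tilde g_n:(J,P)\to(J',Q)$ such that $\tilde g_n=g_n$ off $V$ and $\tilde g_n(a)$ is independent of $n$.

\medskip
Proof. Let $\Sigma$ be the support of the measure $\varphi'\lambda$. Any open set that meets $\Sigma$ meets it in positive measure. Put $k_{mn}=g_n^{-1}g_m$, an automorphism of $(J,P)$ with inverse $k_{nm}$. If $(r,r')\subseteq J$ meets $\Sigma$, then $\varphi(r)<\varphi(r')$, and therefore
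\begin{equation}\label{eq:mesh}
k_{mn}(r)<r'\quad\text{for all sufficiently large }m,n.
\end{equation}
Choose open intervals $W_-,W_+\subseteq V$ that meet $\Sigma$ and lie on opposite sides of some point $a_0$.

\medskip
{\it Case 1: for some $m$ and infinitely many $n$, the maps $g_m$ and $g_n$ agree at a point $t_n^-\in W_-$ and at a point $t_n^+\in W_+$.} Let $\tilde g_n$ be $g_m$ on $[t_n^-,t_n^+]$ and $g_n$ elsewhere, and take $a=a_0$.

\medskip
{\it Case 2: otherwise.} Then for one of the two intervals, call it $W$, there are pairs $(m,n)$ with both entries arbitrarily large for which $k_{mn}$ has no fixed point in $W$. Exchanging $m$ and $n$ if necessary, $k_{mn}(t)>t$ on $W$. Call these $k_{mn}$ the {\it shifts}. For a shift $k$, the interval $W$ lies in one component of $\{t:k(t)>t\}$. So for all $t,r\in W$ there is $j\in\mathbb Z$ with $k^j(t)\in[r,k(r))$.

Call a subset of $W$ {\it saturated} if it is invariant under all isomorphisms $(U,P)\to(U',P)$ between open subintervals of $W$. The closure in $W$ of a saturated set is saturated. Let $M$ be the least saturated, relatively closed subset of $W$ that includes $\Sigma\cap W$. A {\it block} is an interval $[b_0,b_1]$ with $b_0<b_1$ in $M$ and $(b_0,b_1)\cap M=\emptyset$. If an automorphism of $(J,P)$ carries a block into $W$, the image is again a block, since $M$ is saturated.

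\medskip
Claim 1. Let $B$ be a block or a one-point subset of $W$, and let $U\subseteq W$ be an open interval meeting $\Sigma$. Then some automorphism of $(J,P)$ carries $B$ into $U$.

\medskip
Choose $r<r'<r''$ in $U$ so that both $(r,r')$ and $(r',r'')$ meet $\Sigma$. By (\ref{eq:mesh}) there is a shift $k$ with $k^2(r)<r''$. Write $B=[b_0,b_1]$. We have $b_1\leq k(b_0)$. For otherwise $B$ is a block whose interior includes some $[t,k(t))$, and a power of $k$ moves a point of $M$ into that interior, contrary to saturation. Now take $j$ with $k^j(b_0)\in[r,k(r))$. Then $k^j(B)\subseteq[r,k^2(r))\subseteq U$. ($\Box$ Claim 1)

\medskip
Claim 2. (a) $P(t)$ is the same for all $t\in M$.

(b) An open interval that meets $M$ meets it in positive measure.

(c) An open interval that meets $M$ includes a block isomorphic to any prescribed block.

\medskip
Each $F_i\cap W$ is saturated and relatively closed. If it is non-empty, then by Claim 1 it includes $\Sigma\cap W$, and hence $M$. This gives (a). For (b), consider the points of $W$ all of whose neighbourhoods meet $M$ in positive measure. They form a relatively closed set including $\Sigma\cap W$, and it is saturated because isomorphisms are nonsingular. So it includes $M$. For (c), argue in the same way with the points all of whose neighbourhoods include a block isomorphic to the prescribed one. This set includes $\Sigma\cap W$ by Claim 1. ($\Box$ Claim 2)

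\medskip
Choose $r<t_1<t_2<t_3<r'$ in $\Sigma\cap W$. If blocks exist, use (c) to choose a block $B\subseteq(t_1,t_3)$. If not, let $B=\{t_2\}$. Fix $a\in B$. Applying (\ref{eq:mesh}) to $(r,\min B)$ and to $(\max B,r')$, we can fix $m$ so that $k_{mn}(B)\subseteq(r,r')$ for all large $n$.

For each such $n$ we will find an automorphism $s$ of $(J,P)$ that is the identity off $[r,r']$ and has $s(a)=k_{mn}(a)$. Then $\tilde g_n=g_ns$ is as required, since $\tilde g_n(a)=g_m(a)$.

If there are no blocks, then $[r,r']\subseteq M$, and by (a) a piecewise linear $s$ will do.

Otherwise put $\pi(t)=\lambda(M\cap[r,t])$, which maps $[r,r']$ onto some $[0,b]$. By (b), the fibres of $\pi$ with more than one point are exactly the blocks included in $[r,r']$. Let $C$ be the set of points of $(0,b)$ with such a fibre, partitioned according to the isomorphism type of the fibre. Each class is dense by (c). The blocks $B$ and $k_{mn}(B)$ contain neither $r$ nor $r'$, so they lie over points $c,c'\in C$, and these are in one class. Take $\psi$ from 2.2.

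Define $s$ on $[r,r']$ by sending $\pi^{-1}(u)$ onto $\pi^{-1}(\psi(u))$ for each $u$. On $B$ use $k_{mn}$. On the fibres over $0$ and $b$ use the identity. On every other block use any isomorphism. This is an increasing bijection of $[r,r']$. The one-point fibres lie in $M$, so $s$ preserves $P$ by (a).

The map $s$ is nonsingular on each of the countably many blocks. On the union of the one-point fibres, $\pi$ is a measure preserving bijection onto a cocountable subset of $[0,b]$, and it conjugates $s$ to the bi-Lipschitz map $\psi$. Hence $s$ is nonsingular. Extend it to $J$ by the identity. $\Box$

\num{2.4. Theorem.} If $g_n\in\Iso(P,Q)$ converge pointwise to $\varphi$, then
\[A(\varphi)\leq\sup\{A(g):g\in\Iso(P,Q)\}.\]

Proof. A {\it piece} is a triple $(J,J',\chi)$ in which $J,J'$ are nondegenerate compact intervals and $\chi$ is a pointwise limit of isomorphisms $(J,P)\to(J',Q)$. Its {\it length} is $|J|$, its {\it ratio} is $|J'|/|J|$, and its {\it value} is $A(\chi)$. A {\it subdivision} of it is a finite list of pieces whose first intervals tile $J$ and whose second intervals tile $J'$, in the same order.

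\medskip
Claim. For every $\eta>0$, a piece $(J,J',\chi)$ has a subdivision in which the pieces of length less than $\eta$ have total value at least $A(\chi)-\eta$.

\medskip
Divide $J$ into $l$ intervals of length less than $\eta$. In each of them, $K$, with $\int_K\sqrt{\chi'}\,d\lambda>0$, choose disjoint open intervals $V_K^-,V_K^+$ at the left and right ends of $K$, so that the integral of $\sqrt{\chi'}$ over each is positive and less than $\eta/2l$.

Take isomorphisms converging to $\chi$, and apply 2.3 to these finitely many disjoint intervals in turn. After each application pass to a pointwise convergent subsequence. An application changes neither the maps nor their limit outside the interval being treated. So the hypothesis of 2.3 survives for the remaining intervals, and the values already made constant stay constant.

We end with a convergent sequence of isomorphisms that is constant at points $a_K^\pm\in V_K^\pm$. Its limit agrees with $\chi$ outside the intervals $V_K^\pm$. Cutting at the points $a_K^\pm$ gives a subdivision, and the pieces over the intervals $[a_K^-,a_K^+]$ have total value at least $A(\chi)-\eta$. ($\Box$ Claim)

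\medskip
Fix $\varepsilon>0$ and $L>1$. We define finite sets $\mathcal A_k$ of {\it active} pieces, starting from $\mathcal A_0=\{(I,I,\varphi)\}$. Given $\mathcal A_k$, use the Claim to subdivide its members so that the new pieces of length less than $2^{-k-1}$ have total value at least that of $\mathcal A_k$ minus $\varepsilon2^{-k-1}$. Let $\mathcal A_{k+1}$ consist of those short pieces whose ratio is in $[1/L,L]$. All the other new pieces are {\it retired}, and for each of them we fix an isomorphism between its two intervals.

A piece with ratio outside $[1/L,L]$ has value at most $\sqrt{|J||J'|}\leq L^{-1/2}(|J|+|J'|)$. The retired pieces from all stages are non-overlapping on both sides. Therefore, for all $k$,
\begin{equation}\label{eq:active}
\sum_{(J,J',\chi)\in\mathcal A_k}\sqrt{|J||J'|}\ \geq\sum_{(J,J',\chi)\in\mathcal A_k}A(\chi)\ \geq\ A(\varphi)-\varepsilon-2L^{-1/2}.
\end{equation}

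Let $f_k\in\Iso(P,Q)$ be glued from the fixed isomorphisms on the pieces retired so far and from arbitrary isomorphisms on the pieces of $\mathcal A_k$. For $l\geq k$ we have $|f_l-f_k|\leq L2^{-k}$ and $|f_l^{-1}-f_k^{-1}|\leq2^{-k}$ everywhere. So the $f_k$ converge uniformly to a homeomorphism $g$, and $g$ carries each closed set of $P$ onto the corresponding one of $Q$. It maps $J$ onto $J'$ for every piece of the construction.

We check that $g$ is nonsingular. This is clear on each retired piece. Let $R$ be the set of points in no retired piece, and let $N\subseteq R$ be null. Each point of $R$ lies in active intervals of arbitrarily small length. So for any open $U\supseteq N$, the maximal active intervals included in $U$ cover $N$. They do not overlap, and thus $g(N)$ has outer measure at most $L\lambda(U)$. Hence $g(N)$ is null. The argument for $g^{-1}$ is the same, and so $g\in\Iso(P,Q)$.

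Finally, let $\rho_k$ be the step function equal to the ratio on each piece of $\mathcal A_k$ and to $0$ elsewhere. Then $0\leq\rho_k\leq L$, and $\rho_k\to g'1_R$ almost everywhere. The left side of (\ref{eq:active}) is $\int\sqrt{\rho_k}\,d\lambda$. By bounded convergence $A(g)\geq A(\varphi)-\varepsilon-2L^{-1/2}$, and $\varepsilon$ and $L$ were arbitrary. $\Box$

\sect{\S3. On a generic coset}

\num{3.1. Definition.} Let $X=\T^\N$, with the product topology. For $u\in X$ let $|u|$ be the supremum of the distances from its coordinates to $0$. This norm makes $H$ a Polish group. Let $\Gamma\subseteq H$ be the countable group of finitely supported sequences with rational entries, and let $\Gamma_l$ consist of its members that vanish on the first $l$ coordinates. Every coset of $\Gamma$ is dense in $X$. {\it Cosets of $\Gamma$ always carry the topology inherited from $X$.}

In this section and the next, $f:X\to K(I)^p$ is as in 0.3. For $x-y\in H$ put
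\[\Iso(x,y)=\Iso(f(x),f(y)),\qquad A(x,y)=\sup\{A(g):g\in\Iso(x,y)\},\]
\[D(x,y)=\inf\{\|g\|:g\in\Iso(x,y)\}=(2-2A(x,y))^{1/2}.\]
So $D$ is a pseudometric on each coset of $H$.

A {\it gap} of $P=(F_1,\dots,F_p)$ is a component of $(0,1)\setminus\bigcup_i\partial F_i$. The gaps have dense union, $P(t)$ is constant on each of them, and a member of $\Iso(P,Q)$ carries gaps onto gaps. For rational $q$, let $J_q(P)$ be the gap containing $q$, if there is one. Its existence and its endpoints depend on $P$ in a Borel way.

\medskip
Part (ii) of the next lemma is a form of Hjorth's orbit continuity lemma from the theory of turbulence \cite[Chapter 3]{Hbook}. We include the proof.

\num{3.2. Lemma.} There is a $\Gamma$-invariant dense $G_\delta$ set $Z\subseteq X$ such that:

(i) $f$ is continuous on $Z$; and for each rational $q$, the $x\in Z$ for which $J_q(f(x))$ exists form a relatively open set, on which the endpoints of $J_q(f(x))$ are continuous;

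(ii) for every $x\in Z$ and $\varepsilon>0$ there are an open $O\ni x$ and $\delta>0$ such that $D(y,y')<\varepsilon$ whenever $y,y'\in O\cap Z$, $y-y'\in H$ and $|y-y'|\leq\delta$.

\medskip
Proof. Countably many Baire measurable functions are simultaneously continuous on a dense $G_\delta$. So (i) holds on some such set $Z_0$.

Fix $\varepsilon>0$ and a dense sequence $(g_j)$ in $G$. Define subsets of $X\times H$ by
\[R=\{(x,u):D(x,x+u)<\varepsilon/2\},\]
\[S_j=\{(x,u):\exists g\,(\|g\|<\varepsilon/4\ \wedge\ f(x+u)=gg_j\cdot f(x))\}.\]
These sets are analytic relative to the dense $G_\delta$ on which $x,x+u\in Z_0$, so they have the Baire property. The $S_j$ cover $X\times H$. Hence the open boxes $U\times N$ in which some $S_j$ is comeager have dense union.

Take such a box. For comeager many $(x,u,u')\in U\times N\times N$, both $(x,u)$ and $(x,u')$ are in $S_j$, and so $(x+u,u'-u)\in R$. The map $(x,u,u')\mapsto(x+u,u'-u)$ is continuous and open. It follows that $R$ is comeager in the image of $U\times N\times N$, an open set including $(U+N)\times\{0\}$.

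The sets $U+N$ have dense union in $X$. We thus obtain countably many open sets $O$ with dense union, each with a $\delta>0$ such that $R$ is comeager in $O\times\{u:|u|<2\delta\}$. By Kuratowski--Ulam, after discarding a meager set we may assume that for each of these $O$ and each remaining $y\in O$, the section $R_y$ is comeager in $\{u:|u|<2\delta\}$. Let $y,y'$ be two such points with $y-y'\in H$ and $|y-y'|\leq\delta$. There is $w$ with $|w|<\delta$, $w\in R_y$ and $y+w-y'\in R_{y'}$. Then $D(y,y')\leq D(y,y+w)+D(y+w,y')<\varepsilon$.

Intersect the resulting comeager sets for $\varepsilon=1,\frac12,\frac13,\dots$ with $Z_0$, pass to a dense $G_\delta$ subset, and intersect its $\Gamma$-translates. $\Box$

\medskip
Fix this $Z$.

\num{3.3. Lemma.} Let $x\in Z$ and $\eta>0$. For all $y\in x+\Gamma$ in some neighbourhood of $x$, there is $k\in\Iso(x,y)$ with $|k(t)-t|<\eta$ for all $t$.

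\medskip
Proof. Choose rationals $q_1,\dots,q_s$ in distinct gaps of $f(x)$, so that removing these gaps from $I$ leaves only components of length less than $\eta/2$. Write $J_i(y)$ for $J_{q_i}(f(y))$. Choose $0<\theta<\eta/2$ with $(q_i-2\theta,q_i+2\theta)\subseteq J_i(x)$ for each $i$.

By 3.2 there are a neighbourhood $O$ of $x$ and $\delta>0$ with two properties. For $y\in O\cap Z$, each $J_i(y)$ exists and has endpoints within $\theta$ of those of $J_i(x)$. For $y,y'\in O\cap(x+\Gamma)$ with $|y-y'|\leq\delta$, some $g\in\Iso(y,y')$ has $\|g\|<\theta/2$. Such a $g$ moves $q_i$ by less than $\theta$, hence into $J_i(y')$, and so it maps $J_i(y)$ onto $J_i(y')$.

We may take $O$ to be a product of arcs centred at the coordinates of $x$, all but finitely many being the whole circle. Then any $y\in O\cap(x+\Gamma)$ is joined to $x$ by a finite chain in $O\cap(x+\Gamma)$ with steps of norm at most $\delta$. Composing along the chain gives $k\in\Iso(x,y)$ mapping each $J_i(x)$ onto $J_i(y)$. Redefine $k$ to be affine on these gaps; it is still an isomorphism. It now moves points in their closures by at most $\theta$, and all other points by less than $\theta+\eta/2$. $\Box$

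\medskip
The map $k$ need not have small norm in $G$. Theorem 2.4 is what makes uniform closeness sufficient.

\num{3.4. Corollary.} Let $\Omega\subseteq Z$ be a coset of $\Gamma$.

(i) $D$ is lower semicontinuous on $\Omega\times\Omega$.

(ii) Let $x,y\in\Omega$ and $0<\eta\leq1$. There is a neighbourhood $O'$ of $(x,y)$ in $\Omega\times\Omega$ such that the set
\[\{h:\ h\in\Iso(x',y')\text{ for some }(x',y')\in O',\ \ A(h)\geq A(x,y)-\eta\}\]
can be divided into finitely many classes of $\Delta$-diameter at most $26\sqrt\eta$.

\medskip
Proof. Suppose $(x_n,y_n)\to(x,y)$ in $\Omega\times\Omega$ and $h_n\in\Iso(x_n,y_n)$. We first show:

\smallskip
$(*)$ a subsequence of $(h_n)$ converges pointwise to some $\varphi$ with $A(\varphi)\leq A(x,y)$.

\smallskip
By 3.3 there are $k_n\in\Iso(x,x_n)$ and $l_n\in\Iso(y,y_n)$ tending uniformly to the identity. Pass to a subsequence along which $h_n\to\varphi$ and $l_n^{-1}h_nk_n\to\tilde\varphi$ pointwise. By monotonicity the two limits agree at every continuity point of $\varphi$, so $A(\varphi)=A(\tilde\varphi)$. Since $l_n^{-1}h_nk_n\in\Iso(x,y)$, Theorem 2.4 gives $(*)$.

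From $(*)$ and 1.6(i), $A(\cdot,\cdot)$ is upper semicontinuous on $\Omega\times\Omega$, and this is (i).

If (ii) fails, then for no $O'$ is the displayed set covered by finitely many closed $\Delta$-balls of radius $13\sqrt\eta$. So we can choose $(x_n,y_n)\to(x,y)$ and $h_n\in\Iso(x_n,y_n)$ with $A(h_n)\geq A(x,y)-\eta$ and $\Delta(h_m,h_n)>13\sqrt\eta$ for $m\neq n$. Apply $(*)$ and 1.6(ii) to $(h_n)$, and then to the inverses of the resulting subsequence. Along a further subsequence $\limsup\Delta(h_m,h_n)\leq12\sqrt\eta$, a contradiction. $\Box$

\sect{\S4. Generic ergodicity}

By 3.2(ii), a change that is small in every coordinate is small for $D$. We now show that a large change is also small for $D$, provided it is made far enough out. Perturbing on widely separated blocks of coordinates is the method used for the classical sequence spaces in \cite{DH} and \cite{Hbanach}. Here the blocks serve as the positions of a word in 1.7.

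\num{4.1. Lemma.} Let $\Omega\subseteq Z$ be a coset of $\Gamma$, let $O\subseteq X$ be open and non-empty, and let $c>0$. Then there is $x\in O\cap\Omega$ with
\[\limsup_{y\to x,\ y\in\Omega}D(x,y)\leq3c .\]

Proof. Suppose not. Put $\varepsilon=\min(c,c^2/5)$. By 3.2(ii) we may shrink $O$ and find $\delta>0$ so that $D(x,y)<\varepsilon$ whenever $x,y\in O\cap\Omega$ and $|x-y|\leq\delta$. Call such a pair $(x,y)$ {\it close}.

\medskip
Claim. For every finite $B\subseteq O\cap\Omega$ and every $l$ there is $v\in\Gamma_l$ with $D(z,z+v)>c$ for all $z\in B$.

\medskip
First take a single $z\in O\cap\Omega$, and increase $l$ so that $z+\Gamma_l\subseteq O$. By our supposition there is $y\in O\cap\Omega$ with $D(z,y)>3c$ whose first $l$ coordinates are within $\delta$ of those of $z$. Let $v$ be $y-z$ with its first $l$ coordinates replaced by $0$. Then $(z+v,y)$ is close, and so $D(z,z+v)>2c$.

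For general $B$, increase $l$ so that $B+\Gamma_l\subseteq O$, and treat the points one at a time. Suppose $v\in\Gamma_l$ works for the points treated so far, but $D(z,z+v)\leq c$ for the next point $z$. By the first paragraph, for any $l'\geq l$ there is $v'\in\Gamma_{l'}$ with $D(z+v,z+v+v')>2c$. Then $D(z,z+v+v')>c$. If $l'$ is large enough, 3.4(i) shows that $v+v'$ still works for the earlier points. ($\Box$ Claim)

\medskip
{\it The colouring.} Fix an integer $N\geq1/\delta$, and then $0<\eta\leq1$ with $104N\sqrt\eta\leq\varepsilon$. Choose a close pair $(x,y)$ for which $A(x,y)$ is within $\eta/2$ of the infimum of $A$ over all close pairs. For each close pair $(x',y')$ choose a nearly optimal $h(x',y')\in\Iso(x',y')$, so that
\[\|h(x',y')\|<\varepsilon,\qquad A(h(x',y'))\geq A(x',y')-\eta/2\geq A(x,y)-\eta .\]
Let $O'$ be given by 3.4(ii) for $x,y,\eta$. Choose $l_1$ beyond the support of $y-x$, and so large that $(x+\Gamma_{l_1})\times(y+\Gamma_{l_1})$ is included in both $O'$ and $O\times O$. Colour each close pair $(x',y')$ in this product by the class of $h(x',y')$. There are finitely many colours, say $r$. Let $d$ be given by 1.7 for $r$ and the alphabet
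\[\mathcal L=\{(j,j),\,(j,j+1):0\leq j<N\}.\]

{\it The blocks.} For $v\in\Gamma$ and $0\leq j\leq N$, define $v^{(j)}\in\Gamma$ by lifting each coordinate of $v$ to $(-\frac12,\frac12]$ and multiplying by $j/N$. Thus $v^{(0)}=0$, $v^{(N)}=v$, and $|v^{(j+1)}-v^{(j)}|\leq\delta$. The support of $v^{(j)}$ is included in that of $v$.

We choose $v_i\in\Gamma_{l_i}$ and $l_{i+1}>l_i$ for $i=1,\dots,d$ in turn. At step $i$ let $B_i$ be the finite set of all points $y+\sum_{t<i}v_t^{(j_t)}$ with $0\leq j_t\leq N$. By the Claim, take $v_i\in\Gamma_{l_i}$ with $D(z,z+v_i)>c$ for all $z\in B_i$. By 3.4(i), take $l_{i+1}$ beyond the support of $v_i$ and so large that
\begin{equation}\label{eq:far}
D(z+w,\ z+v_i+w')>c\qquad\text{for all }z\in B_i\text{ and }w,w'\in\Gamma_{l_{i+1}}.
\end{equation}

{\it The zigzag.} To a word $((j_1,j_1'),\dots,(j_d,j_d'))\in\mathcal L^d$ associate the pair
\[\Big(x+\sum_tv_t^{(j_t)},\ \ y+\sum_tv_t^{(j_t')}\Big).\]
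The supports of $y-x,v_1,\dots,v_d$ are disjoint, so this pair is close. Give the word its colour, and take $S$ and the letters outside $S$ from 1.7.

For $0\leq j\leq N$, let $x_j$ and $y_j$ be the first and second entries of the displayed pair when the indices outside $S$ come from the fixed letters and all indices in $S$ equal $j$. Writing the letter $(j,j')$ throughout $S$ produces the pair $(x_j,y_{j'})$. Hence the maps
\[h_j=h(x_j,y_j),\qquad k_j=h(x_j,y_{j+1})\qquad(0\leq j<N)\]
have pairwise $\Delta$-distance at most $26\sqrt\eta$. Since $k_jh_j^{-1}\in\Iso(y_j,y_{j+1})$, Lemma 1.5 gives
\[D(y_0,y_N)^2\leq104N\sqrt\eta+2\varepsilon\leq3\varepsilon<c^2 .\]
On the other hand, let $i=\min S$. Then $y_0=z+w$ and $y_N=z+v_i+w'$ for some $z\in B_i$ and $w,w'\in\Gamma_{l_{i+1}}$. So $D(y_0,y_N)>c$ by (\ref{eq:far}), a contradiction. $\Box$

\num{4.2. Corollary.} There is a $\Gamma$-invariant dense $G_\delta$ set $Z_1\subseteq Z$ such that, for each $x\in Z_1$, we have $D(x,y)\to0$ as $y\to x$ in $x+\Gamma$.

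\medskip
Proof. Fix $c>0$, and let $Y$ be the set of $x\in Z$ at which the upper limit of $D(x,y)$, for $y\to x$ in $x+\Gamma$, is at most $3c$. As $\Gamma$ is countable, $Y$ is in the $\sigma$-algebra generated by the analytic sets and has the Baire property. If $Y$ is not comeager, then $Y\cap O$ is meager for some non-empty open $O$. So $(Y\cap O)+\Gamma$ is meager, and some coset $\Omega\subseteq Z$ misses $Y\cap O$, contrary to 4.1. Intersect these sets $Y$ over $c=1/n$, and pass to a $\Gamma$-invariant dense $G_\delta$ subset. $\Box$

\medskip
It remains to pass from one coset to another. We choose group elements along shrinking open sets so that they converge and carry the limit point into a given orbit, as in \cite[5.1]{Horb}. By 4.2 each open set can be chosen after the current group element is known, so no invariant complete metric is needed.

\num{4.3. Theorem.} $f$ maps $Z_1$ into a single $G$-orbit. Thus 0.3 holds.

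\medskip
Proof. Let $x,y\in Z_1$. Write $Z_1=\bigcap_nU_n$ with each $U_n$ open, and fix complete compatible metrics on $X$ and on $G$, the latter called $\rho$. We construct $x_n\in x+\Gamma$, $y_n\in y+\Gamma$, $g_n\in\Iso(x,x_n)$, $h_n\in\Iso(y,y_n)$, and open sets $O_n\ni x_n$ and $O_n'\ni y_n$, such that:

(a) $O_n'\subseteq O_n\subseteq U_n$, $\overline{O_{n+1}}\subseteq O_n'$, and $O_n$ has diameter less than $2^{-n}$;

(b) for each $x'\in O_n\cap(x+\Gamma)$ there is $g\in\Iso(x,x')$ with $\rho(g,g_n)<2^{-n}$;

(c) for each $y'\in O_n'\cap(y+\Gamma)$ there is $h\in\Iso(y,y')$ with $\rho(h,h_n)<2^{-n}$.

Start with $x_0=x$ and $g_0=\id$. Given $x_n$ and $g_n$, we have $\rho(kg_n,g_n)<2^{-n}$ whenever $\|k\|$ is small. So 4.2, applied at $x_n\in Z_1$, provides $O_n$. Pick $y_n\in O_n\cap(y+\Gamma)$. If $n=0$ let $h_0\in\Iso(y,y_0)$ be arbitrary, and otherwise take $h_n$ from (c) at stage $n-1$. Choose $O_n'$ by 4.2 applied at $y_n$. Then pick $x_{n+1}\in O_n'\cap(x+\Gamma)$ and take $g_{n+1}$ from (b).

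The sequences $(x_n)$ and $(y_n)$ converge to one point $z\in Z_1$. The sequences $(g_n)$ and $(h_n)$ are $\rho$-Cauchy, with limits $g,h\in G$. Since $f$ is continuous on $Z$ and the action is continuous, $g\cdot f(x)=f(z)=h\cdot f(y)$. $\Box$

\sect{\S5. The intermediate degree}

Let $E_H$ be the coset relation of $H$ on $X$. It is induced by a continuous action of a Polish group, and its classes are meager. By 0.3 it has no Baire measurable reduction to the orbit equivalence relation of $G$ on any $K(I)^p$. Replacing each coordinate $t$ by the pair $(\cos2\pi t,\sin2\pi t)$ reduces $E_H$ continuously to $\R^\N/c_0$.

\num{5.1. Lemma.} The map $g\mapsto(\{t:g(t)\geq t\},\{t:g(t)\leq t\})$ is a Borel reduction of $E^C_{AC}$ to the orbit equivalence relation of $G$ on $K(I)^2$.

\medskip
Proof. This is the usual fundamental domain argument; compare \cite{HV}. The map is Borel and equivariant. Conversely, suppose $k\in G$ carries the pair for $g$ to the pair for $h$. Let $U$ be a component of $\{t:g(t)\neq t\}$. Then $k(U)$ is a component of $\{t:h(t)\neq t\}$, on which $h$ moves points in the same direction. Choose $t\in U$ and $t'\in k(U)$. Map the interval between $t$ and $g(t)$ affinely onto the one between $t'$ and $h(t')$, and extend to an increasing bijection $U\to k(U)$ conjugating $g$ to $h$. It is nonsingular because $g$ and $h$ are. Use these maps on the countably many components $U$, and use $k$ on the fixed points of $g$. The result is a nonsingular increasing bijection of $I$ conjugating $g$ to $h$. $\Box$

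\num{5.2. Proof of 0.2.} The lower bounds are 0.1. Both relations come from continuous actions of the Polish group $G$, so they reduce to $E_{G_\infty}$. The relation $E_H$ also reduces to $E_{G_\infty}$, but by 0.3 and 5.1 it reduces to neither $E^H_{AC}$ nor $E^C_{AC}$. $\Box$

\num{5.3. Proof of 0.4.} Let $F$ be $E^H_{\rm Diff}$ or $E^C_{\rm Diff}$, and let $E$ be $E^H_{AC}$ or $E^C_{AC}$. It is proved in \cite{HV} that $\R^\N/c_0\leq_BF$ and $E_{S_\infty}\not\leq_BF$. The first fact gives $E_H\leq_BF$, and so $F\not\leq_BE$. The second, with 0.1, gives $E\not\leq_BF$. $\Box$

\num{5.4. Proof of 0.5.} An injection as in 0.5 would give one from $X/H$. By \cite[2.12]{Horb}, under $AD^{L(\R)}$ the existence in $L(\R)$ of an injection between the quotients of two projective equivalence relations implies the existence of a reduction in $L(\R)$. Under the same hypothesis this reduction is Baire measurable, contradicting 0.3. $\Box$

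\medskip
The proof of 4.1 changes $d$ blocks of coordinates at once, with no control over $d$, and so it depends on the supremum norm.

\num{5.5. Question.} Is $\R^\N/\ell_q$ Borel reducible to $E^H_{AC}$ for every finite $q\geq1$?

\end{document}
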